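\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of geometric ergodicity for Gibbs samplers in Bayesian error-in-variable regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A 3-variable deterministic scan Gibbs sampler for multivariate Bayesian error-in-variable (EIV) regression was shown by Brown (2024) to be geometrically ergodic for all data and hyper-parameters. A short proof of this theorem is given, using the means of the Wishart and chi-squared distributions, Markov's inequality and Doeblin's theorem. No moment of the latent features has to be estimated. As a result, the same proof gives uniform ergodicity and allows the errors in the features to be non-Gaussian.
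\end{abstract}

\tableofcontents

\section{Introduction}

In astrophysics, epidemiology and other fields, the features in a regression are often recorded with noise, and ignoring the noise can bias the fit \citep{Carroll2006}.
Bayesian error-in-variable (EIV) regression treats the true features as further unknowns.
They multiply the regression coefficients in the likelihood, so the posterior is not a standard distribution and is commonly explored by Gibbs sampling.

Let $N_d(c, C)$ denote the normal distribution on $\R^d$ with mean $c$ and symmetric, positive-definite (SPD) covariance $C$.
For real $\nu > m - 1$ and SPD $S \in \R^{m \times m}$, the inverse-Wishart distribution $\W^{-1}(\nu, S)$ has density proportional to $\det(\Sigma)^{-(\nu + m + 1)/2} \exp[-\tr(S \Sigma^{-1})/2]$.
Under this distribution, $\Sigma^{-1}$ is Wishart with mean $\nu S^{-1}$.

We consider the models of \citet{Brown2024}.
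Observation $i \in \{1, \ldots, n\}$ has a response $Y_i \in \R^m$, exactly known features $Z_i \in \R^q$, and a noisy record $X_i$ of latent features $\A_i \in \R^p$.
Independently over $i$,
\begin{equation}
\label{eq:features}
X_i | \A_i \sim N_p(\A_i, V_i), \ \ \A_i \sim N_p(k_i, K_i) \ \text{ (classical)}
\quad \text{or} \quad
\A_i | X_i \sim N_p(X_i, V_i) \ \text{ (Berkson)}.
\end{equation}
Given the latent features, the coefficients $\Theta \in \R^{q \times m}$ and $\B \in \R^{p \times m}$, and the covariance $\Sigma$, the response is either observed directly,
\begin{equation}
\label{eq:model_X}
Y_i \sim N_m(\Theta^T Z_i + \B^T \A_i, \Sigma),
\end{equation}
or observed with an error of its own,
\begin{equation}
\label{eq:model_XY}
\V_i \sim N_m(\Theta^T Z_i + \B^T \A_i, \Sigma),
\qquad
Y_i | \V_i \sim N_m(\V_i, U_i).
\end{equation}
Let the vector $\gamma$ list the columns of $\Theta$ followed by those of $\B$.
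The priors are independent, with
\begin{equation}
\label{eq:priors}
\Sigma \sim \W^{-1}(a_0, B_0),
\qquad
\gamma \sim N_{m(p + q)}(j_0, J_0).
\end{equation}
Here $a_0 \ge m$, the vectors $k_i, j_0$, and the SPD matrices $V_i, K_i, U_i, B_0, J_0$ are given.

A Markov kernel $P$ with invariant distribution $\Pi$ is geometrically ergodic if there are $\rho < 1$ and a finite function $C$ with $\norm{P^t(x, \cdot) - \Pi}_{\mathrm{TV}} \le C(x) \rho^t$ for all $x$ and $t$.
The total variation distance here is the largest difference between the probabilities of a measurable set.
The kernel is uniformly ergodic if $C$ can be taken constant.
These properties yield central limit theorems for time averages \citep{Jones2004}.

\citet[Theorem 1]{Brown2024} proved geometric ergodicity of a 3-variable Gibbs sampler for a general density that includes the four posteriors above.
The proof verifies the drift and minorization conditions of \citet{Hairer2011}.
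Most of its length goes into bounding the expectation of a drift function of both the coefficients and the latent features, by means of two singular value decompositions and the second moments of the Wishart distribution.
\citet[Theorem 2.1]{BrownKhare2026} later showed that a constant bound of this kind, together with a local minorization, gives a global two-step minorization through Markov's inequality.
Combined with Brown's estimates, their theorem already implies uniform ergodicity of the sampler, but it takes those estimates as input.
Their criterion based on the form of the target alone is for two-variable samplers.

Global minorizations are also known for regression with exactly observed features and heavy-tailed response errors \citep{Hamura2024, delaCruz2026}.
The closest is \citet[Proposition 1]{delaCruz2026}, a two-step minorization for a three-block sampler that uses independent priors to control the conditional distributions of the coefficients and the precision.
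In those models the design matrix is fixed, whereas in EIV regression it is an unbounded part of the state.

Our contribution is a proof of Brown's theorem that needs neither the drift estimate for the latent features nor any formula for a normal conditional mean or covariance.
It rests on two observations.
First, the target has a bounded density with respect to a product of probability measures, so the update of the latent features can be minorized by discarding its normalizing constant.
Second, the latent features drop out of the likelihood at $\gamma = 0$, so evaluating one quadratic at zero controls the new coefficients for every design at once.
The individual devices are familiar.
Bounded densities were used to minorize two-component Gibbs samplers by \citet{Berti2008}, and comparison with zero is the usual way to bound a ridge estimator.
Our use of Markov's inequality over two iterations follows \citet{BrownKhare2026}.

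Section~\ref{section:gibbs} defines the general sampler, proves the theorem, and applies it to the four models.
Section~\ref{section:conclusion} discusses the size of the resulting rate and what remains open.

\section{The General Gibbs Sampler for EIV Regression}
\label{section:gibbs}

Write $\norm{\cdot}$ for the Euclidean norm of a vector and the Frobenius norm of a matrix.
Fix $R \in \R^{n \times m}$ and $M \in \R^{n \times q}$, and let $r = m(p + q)$.
A state $x = (\A, \gamma, \Sigma)$ consists of $\A = (\A_1, \ldots, \A_n)^T \in \R^{n \times p}$, $\gamma \in \R^r$, and an SPD matrix $\Sigma \in \R^{m \times m}$.
Define
\[
E(\A, \gamma) = R - M \Theta - \A \B,
\qquad
Q(\A, \gamma, \Sigma) = \tr\left[ E(\A, \gamma) \Sigma^{-1} E(\A, \gamma)^T \right].
\]
Since $Q = \norm{E \Sigma^{-1/2}}^2$ and the Frobenius norm is sub-multiplicative,
\begin{equation}
\label{eq:Q}
0 \le Q(\A, \gamma, \Sigma)
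\le \left( \norm{R} + \norm{\mat{M & \A}} \norm{\gamma} \right)^2 \tr(\Sigma^{-1}).
\end{equation}

Let $\mu = N_r(c_0, C_0)$ and $\omega = \W^{-1}(n + a_0, B_0)$, where $c_0 \in \R^r$, $a_0 > 0$, and $C_0, B_0$ are SPD.
Let $\lambda$ be \emph{any} probability measure on $\R^{n \times p}$.
The target distribution is
\begin{equation}
\label{eq:target}
\Pi_n(d\A, d\gamma, d\Sigma)
\propto e^{-Q(\A, \gamma, \Sigma)/2} \, \lambda(d\A) \, \mu(d\gamma) \, \omega(d\Sigma).
\end{equation}
The general density of \citet{Brown2024} is the case
\begin{equation}
\label{eq:gaussian}
\lambda = N_p(d_1, D_1) \otimes \cdots \otimes N_p(d_n, D_n)
\end{equation}
with $d_i \in \R^p$ and $D_i$ SPD.
The definition of $\omega$ presumes $n + a_0 > m - 1$.
This is no restriction, since otherwise that density is not integrable in $\Sigma$ and the sampler is undefined.

From now on, a subscript on $\A$ denotes time unless it is the row index $i$.
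Starting from $x = (\A_0, \gamma_0, \Sigma_0)$, iteration $t \ge 1$ draws from the three full conditionals in Brown's order:
\begin{enumerate}
\item Draw $\Sigma_t$ from the distribution proportional to $e^{-Q(\A_{t-1}, \gamma_{t-1}, \Sigma)/2} \, \omega(d\Sigma)$.
This is $\W^{-1}(n + a_0, S_t)$ with $S_t = B_0 + E(\A_{t-1}, \gamma_{t-1})^T E(\A_{t-1}, \gamma_{t-1})$.
\item Draw $\gamma_t$ from the distribution proportional to $e^{-Q(\A_{t-1}, \gamma, \Sigma_t)/2} \, \mu(d\gamma)$.
\item Draw $\A_t$ from the distribution proportional to $e^{-Q(\A, \gamma_t, \Sigma_t)/2} \, \lambda(d\A)$.
\end{enumerate}
Let $P$ be the kernel of one iteration, which leaves $\Pi_n$ invariant.
Write $\Prob_x$ and $\E_x$ for probability and expectation when the chain starts at $x$.

The only Markov chain result we use is Doeblin's theorem \citep[Theorem 8]{Roberts2004}:
if there is a measure $\eta$ of total mass $\e > 0$ with $P^2(x, \cdot) \ge \eta$ for every $x$, then
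\begin{equation}
\label{eq:uniform}
\sup_x \norm{P^t(x, \cdot) - \Pi_n}_{\mathrm{TV}} \le (1 - \e)^{\lfloor t/2 \rfloor}
\qquad \text{for all } t \ge 0.
\end{equation}

\begin{theorem}
\label{theorem:main}
The 3-variable Gibbs sampler for \eqref{eq:target} satisfies \eqref{eq:uniform} for some $\e \in (0, 1)$.
It is therefore uniformly ergodic and, in particular, geometrically ergodic.
\end{theorem}

\begin{proof}
We begin with the minorization.
For $\ell > 0$, let $G_\ell$ be the event $\norm{\gamma_1}^2 + \tr(\Sigma_1^{-1}) \le \ell$.
Because $Q \ge 0$, the measures displayed in steps 1 and 3 have mass at most $1$, and normalizing can only increase them.
So given $(\gamma_1, \Sigma_1)$, the next two draws $(\A_1, \Sigma_2)$ have a density with respect to $\lambda \otimes \omega$ whose value at $(\A, \Sigma)$ is at least
$
e^{-Q(\A, \gamma_1, \Sigma_1)/2} \, e^{-Q(\A, \gamma_1, \Sigma)/2}.
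$
On $G_\ell$, inequality \eqref{eq:Q} bounds this below by
\[
g_\ell(\A, \Sigma)
= \exp\left[ -\frac{1}{2} \left( \norm{R} + \sqrt{\ell} \norm{\mat{M & \A}} \right)^2 \left( \ell + \tr(\Sigma^{-1}) \right) \right]
> 0.
\]
The rest of the second iteration produces $(\A_2, \gamma_2, \Sigma_2)$ from $(\A_1, \Sigma_2)$ alone, through a Markov kernel $T$.
Hence
\begin{equation}
\label{eq:minorization}
P^2(x, \cdot)
\ge \Prob_x(G_\ell) \int T((\A, \Sigma), \cdot) \, g_\ell(\A, \Sigma) \, \lambda(d\A) \, \omega(d\Sigma).
\end{equation}

Next we find $\ell$ with $\Prob_x(G_\ell) \ge 1/2$ for every $x$.
Since $S_1 - B_0$ is positive semidefinite, the Wishart mean gives
\[
\E_x \tr(\Sigma_1^{-1}) = (n + a_0) \tr(S_1^{-1}) \le (n + a_0) \tr(B_0^{-1}) =: s.
\]
Given $\Sigma_1$, the Lebesgue density of $\gamma_1$ is proportional to $e^{-H/2}$, where
\[
H(\gamma) = (\gamma - c_0)^T C_0^{-1} (\gamma - c_0) + Q(\A_0, \gamma, \Sigma_1)
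\]
is a strictly convex quadratic.
Thus $\gamma_1$ is conditionally normal, and $H(\gamma_1) - \min H$ is chi-squared with $r$ degrees of freedom.
Using \eqref{eq:Q} at $\gamma = 0$,
\begin{equation}
\label{eq:key}
\E_x[ H(\gamma_1) | \Sigma_1 ]
= r + \min H
\le r + H(0)
\le r + c_0^T C_0^{-1} c_0 + \norm{R}^2 \tr(\Sigma_1^{-1}),
\end{equation}
and $\A_0$ has disappeared from the bound.
As $\norm{\gamma}^2 \le 2 \norm{c_0}^2 + 2 \norm{\gamma - c_0}^2 \le 2 \norm{c_0}^2 + 2 \tr(C_0) H(\gamma)$, we obtain
\[
\E_x\left[ \norm{\gamma_1}^2 + \tr(\Sigma_1^{-1}) \right]
\le 2 \norm{c_0}^2 + 2 \tr(C_0) \left( r + c_0^T C_0^{-1} c_0 + s \norm{R}^2 \right) + s
=: L.
\]
By Markov's inequality, $\Prob_x(G_{2L}) \ge 1/2$ for every $x$.
So \eqref{eq:minorization} gives Doeblin's condition with
$
\e = \frac{1}{2} \int g_{2L} \, d(\lambda \otimes \omega) \in (0, 1/2].
$
\end{proof}

Taking $\lambda$ as in \eqref{eq:gaussian} completes the proof of \citet[Theorem 1]{Brown2024}.
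Brown's argument also gives convergence for unbounded functions dominated by the drift function
\[
V(\A, \gamma) = \frac{1}{2} w(\A) + \frac{1}{2} \gamma^T C_0^{-1} \gamma,
\qquad
w(\A) = \sum_{i = 1}^n (\A_i - d_i)^T D_i^{-1} (\A_i - d_i).
\]
Although $V$ plays no part above, this conclusion follows from one more use of the comparison in \eqref{eq:key}, with a prefactor independent of the initialization.
The last step of the proof is that of \citet[Theorem 2.1]{BrownKhare2026}.

\begin{corollary}
\label{corollary:weighted}
If $\lambda$ is given by \eqref{eq:gaussian}, then $L' = \sup_x PV(x)$ is finite, and for all $M_0 > 0$, $t \ge 1$ and $x$,
\[
\sup_{|\varphi| \le 1 + M_0 V} \left| P^t \varphi(x) - \int \varphi \, d\Pi_n \right|
\le 2 (1 + M_0 L') (1 - \e)^{\lfloor (t - 1)/2 \rfloor}.
\]
\end{corollary}

\begin{proof}
Given $(\gamma_1, \Sigma_1)$, the density of $\A_1$ is proportional to $e^{-F/2}$ for the strictly convex quadratic $F = w + Q(\cdot, \gamma_1, \Sigma_1)$.
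Evaluating $F$ at $d = (d_1, \ldots, d_n)^T$ gives
\[
\E_x[ w(\A_1) | \gamma_1, \Sigma_1 ] \le np + \min F \le np + Q(d, \gamma_1, \Sigma_1).
\]
By \eqref{eq:Q} and \eqref{eq:key}, it follows that $\E_x[ V(\A_1, \gamma_1) | \Sigma_1 ] \le b \, (1 + \tr(\Sigma_1^{-1}))^2$ for a constant $b$ independent of $x$.
For every $x$, the matrix $W = S_1^{1/2} \Sigma_1^{-1} S_1^{1/2}$ is Wishart with $n + a_0$ degrees of freedom and identity scale, and $\tr(\Sigma_1^{-1}) = \tr(S_1^{-1} W) \le \tr(B_0^{-1} W)$.
Since $W$ has finite second moments, $L' < \infty$, and invariance gives $\int V d\Pi_n \le L'$.
Now apply \eqref{eq:uniform} at time $t - 1$ to $P\varphi$, which is bounded in absolute value by $1 + M_0 L'$ and has the same $\Pi_n$-integral as $\varphi$.
\end{proof}

\subsection{Models with errors in the features}

Let $x_i, y_i$ be the observed values, and let $Y$ and $Z$ be the matrices with rows $y_i^T$ and $Z_i^T$.
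Since $\lambda$ is arbitrary in Theorem~\ref{theorem:main}, we can allow more general errors than \eqref{eq:features}.
For \emph{general Berkson errors}, let $\A_i | X_i = x_i$ have any distribution $\lambda_i$.
For \emph{general classical errors}, let $\A_i$ have any prior $\kappa_i$ and let $X_i | \A_i$ have any density $f_i$ with $0 < \int f_i(x_i | a) \kappa_i(da) < \infty$.
In this case, let $\lambda_i$ be the probability measure proportional to $f_i(x_i | a) \kappa_i(da)$.
The Gaussian errors \eqref{eq:features} give $\lambda_i = N_p(d_i, D_i)$, where $(d_i, D_i) = (x_i, V_i)$ in the Berkson case and
\[
D_i = (V_i^{-1} + K_i^{-1})^{-1},
\qquad
d_i = D_i (V_i^{-1} x_i + K_i^{-1} k_i)
\]
in the classical case.

In model \eqref{eq:model_X}, the factor $\det(\Sigma)^{-n/2}$ of the likelihood turns the prior on $\Sigma$ into a multiple of $\omega$.
The posterior is therefore \eqref{eq:target} with $R = Y$, $M = Z$, $(c_0, C_0) = (j_0, J_0)$ and $\lambda = \lambda_1 \otimes \cdots \otimes \lambda_n$, and Theorem~\ref{theorem:main} applies.

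\begin{corollary}
For model \eqref{eq:model_X} with priors \eqref{eq:priors} and general classical or Berkson errors, the Gibbs sampler that updates $\Sigma$, $\gamma$ and $\A$ in turn is uniformly ergodic.
\end{corollary}

\subsection{Models with errors in the response and features}

For model \eqref{eq:model_XY}, we follow \citet{Brown2024} in counting the latent responses $\V = (\V_1, \ldots, \V_n)^T$ among the coefficients.
Replace $q$ by $n + q$, replace $\Theta$ by the matrix with $\V$ stacked above $\Theta$, and take $R = 0$ and $M = \mat{-I_n & Z}$.
The residual $E$ becomes $\V - Z \Theta - \A \B$.
Let $\mu$ be the normal distribution under which the $\V_i \sim N_m(y_i, U_i)$ and $\gamma \sim N_{m(p + q)}(j_0, J_0)$ are independent, with $\gamma$ and $q$ here as in \eqref{eq:priors}.
With $\lambda$ as in the previous subsection, the posterior again has the form \eqref{eq:target}, so Theorem~\ref{theorem:main} covers this model too.

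\begin{corollary}
For model \eqref{eq:model_XY} with priors \eqref{eq:priors} and general classical or Berkson errors in the features, the Gibbs sampler that updates $\Sigma$, $(\V, \gamma)$ and $\A$ in turn is uniformly ergodic.
\end{corollary}

\section{Conclusion and Future Directions}
\label{section:conclusion}

From any starting point, one iteration places the coefficients and the precision matrix in a fixed bounded set with probability at least $1/2$.
From that set, the next two draws forget the past with a fixed positive probability.
This is all that geometric ergodicity of the EIV sampler requires.
The distribution of the feature errors is never used, so the result extends to non-Gaussian and non-additive errors in the features, a direction raised by \citet{Brown2024}.

The constant in Theorem~\ref{theorem:main} is explicit.
When $\lambda$ has a finite second moment, Jensen's inequality and $\int \tr(\Sigma^{-1}) \, \omega(d\Sigma) = s$ give
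\[
\e \ge \frac{1}{2} \exp\left[ -(2L + s) \left( \norm{R}^2 + 2L \norm{M}^2 + 2L \int \norm{\A}^2 \lambda(d\A) \right) \right].
\]
This is far too small to guide the length of a simulation, and a bound that scales realistically with $n$, $m$ and $p$ would need other ideas.
The theorem also assumes that step 3 is an exact draw, which is routine when each $\lambda_i$ is normal or a finite mixture of normals.
For other error distributions, it would be useful to know when a Metropolis--Hastings update in that step preserves geometric ergodicity.

\end{document}
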